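\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title{Binary matrices realize indefinite quadratic forms\\ and finite abelian groups up to $n^{(1/2-o(1))n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for large $n$, every nonsingular symmetric $n\times n$ integer matrix $A$ with $|\det A|\le(n/\log^{65}n)^{n/2}$ is congruent over $\Z$ to a binary matrix, provided that the absolute value of its signature and the number of generators of its cokernel are at most $n-2n/\log n$. If $A$ has even diagonal, it is congruent to the adjacency matrix of a simple graph. All three bounds are optimal to first order. Earlier results in this range prescribe the determinant of a binary matrix; ours prescribes every invariant of integral congruence at once. As a consequence, the smallest binary matrix, and the smallest graph, with cokernel a given finite abelian group $G$ has size $(1+o(1))\max\{\ell(G),\,2\log|G|/\log\log|G|\}$, where $\ell(G)$ is the least number of generators of $G$.
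\end{abstract}

\section{Introduction}
A matrix is \emph{binary} if its entries lie in $\{0,1\}$. An \emph{adjacency matrix} is a symmetric binary matrix with zero diagonal. We ask which arithmetic invariants such matrices can have.

The most studied invariant is the determinant. Let $d_n$ be the least positive integer that no $n\times n$ binary matrix has as its determinant. Hadamard's inequality gives $d_n\le n^{n/2}+1$. Shah \cite{shah} proved $d_n=\Omega(2^n/n)$. Shitov \cite{shitov} then reached the correct exponent with $d_n\ge\exp(\frac12n\log n-7n\log\log n)$, and the error term has since been sharpened in \cite[Theorem 5.2]{denominators}.

Much less is known about finer invariants. The first is the cokernel $G_A=\Z^n/A\Z^n$, or equivalently the Smith normal form; the determinant records only its order. \v{Z}ivkovi\'c \cite{zivkovic} computed the Smith forms of small binary matrices. Newman \cite{newman} found, up to a constant factor, how many vertices a simplicial complex of fixed dimension needs in order to have prescribed torsion. For adjacency matrices, Abdollahi \cite{abdollahi} asked for a description of the set of determinants.

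The finest invariant of this kind is the congruence class. Call a nonsingular symmetric integer matrix a \emph{form}, and call a symmetric integer matrix \emph{even} if its diagonal is even. Write $A\cong A'$ if $A'=T^TAT$ for some $T\in GL_n(\Z)$. Let $\sig A$ be the number of positive eigenvalues minus the number of negative ones, and let $\ell(A)$ be the least number of generators of $G_A$. A binary form of size $n$ satisfies
\[|\det A|\le n^{n/2},\qquad |\sig A|\le n,\qquad \ell(A)\le n.\]
We show that these conditions are nearly sufficient. For large $n$, \emph{every} form of size $n$ with
\begin{equation}\label{range}
|\det A|\le\Big(\frac{n}{\log^{65}n}\Big)^{n/2},\qquad \max\{|\sig A|,\ \ell(A)\}\le n-\frac{2n}{\log n}
\end{equation}
is congruent to a binary matrix, and to an adjacency matrix if it is even (Theorem \ref{main} and Corollary \ref{allforms}). This gives the asymptotic size of the smallest binary matrix or graph with a given cokernel (Corollary \ref{groups}). It also answers Abdollahi's question exactly for integers in the range (\ref{range}) (Corollary \ref{dets}). We do not improve the known bounds on $d_n$ itself, where the error terms cited above are smaller than ours, and we have not optimized the power of $\log n$.

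Like Shitov, we first build an integer matrix and then convert it to a binary one. Our conversion applies to any sparse even matrix whose entries are somewhat smaller than $\sqrt n$, and it adds only $o(n)$ rows. The remaining task is to put an arbitrary form into that shape. We cut its cokernel into pieces of moderate order and deal the pieces into batches of nearly equal order. Each batch is then realized by a small indefinite block, whose entries we control by a reduction theorem with polynomial dependence on the dimension.

\section{Lemmas}
Logarithms are natural and implied constants are absolute. We identify an even matrix $A$ with the integer polynomial $\frac12x^TAx$. Adjacency matrices then correspond to sums of distinct monomials $x_ix_j$ with $i\ne j$. Let $H$ be the adjacency matrix of a single edge, and let $H^j$ be the direct sum of $j$ copies of it.

\begin{lemma}\label{eliminate}
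Suppose that a variable $s$ occurs in the even matrix $A$ only through a term $\pm s(u-\lambda)$, where $u$ is another variable and $\lambda$ is an integer linear form in the remaining ones. Obtain $A'$ by deleting this term and substituting $\lambda$ for $u$. Then $A\cong A'\oplus H$.
\end{lemma}
\begin{proof}
Replace the coordinate $u$ by $u'=u-\lambda$. The polynomial of $A$ becomes that of $A'$ plus $u'(\pm s+\mu)$, where $\mu$ is an integer linear form not involving $s$. Now replace the coordinate $s$ by $\pm s+\mu$.
\end{proof}

\begin{lemma}\label{border}
Suppose that $A=X+NPN^T$ is even, where $X$ is an adjacency matrix, $N$ is binary with $\rho$ columns, and $P$ is symmetric with entries in $\{-1,0,1\}$. Then $A\oplus H^{20\rho}$ is congruent to an adjacency matrix.
\end{lemma}
\begin{proof}
We first make $P$ even. Since $NPN^T$ is even, the sum of the columns $N_i$ with $P_{ii}\ne0$ is twice an integer vector. That vector has entries in $[0,\rho]$, so it is a sum of $\rho$ binary vectors. Append these to $N$ and pad $P$ with zeros. Let $v$ equal $1$ at the indices with $P_{ii}\neq0$, equal $-2$ at the new indices, and vanish elsewhere. Then $Nv=0$, so we may replace $P$ by the even matrix $P+vv^T$. Thus
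\[\tfrac12x^TAx=\tfrac12x^TXx+\sum_{1\le i\le j\le2\rho}c_{ij}\lambda_i\lambda_j,\]
where the $c_{ij}$ are integers with $|c_{ij}|\le4$ and each $\lambda_i$ is a sum of distinct variables.

For $1\le i\le2\rho$ and $0\le a\le4$ introduce variables $s^\pm_{ia},u^\pm_{ia}$, and consider
\[\tfrac12x^TXx+\sum_{i,a}\Big(s^-_{ia}(u^-_{ia}+\lambda_i)+s^+_{ia}(u^+_{ia}+u^-_{i0})\Big)
+\sum_{i\le j}\sum_{a=1}^{|c_{ij}|}u^+_{i0}\,u^{\operatorname{sgn}c_{ij}}_{ja}.\]
This is a sum of distinct squarefree monomials, so it is an adjacency matrix. Apply Lemma \ref{eliminate} to all the $s^+_{ia}$ and then to all the $s^-_{ia}$. This splits off $H^{20\rho}$ and substitutes $\pm\lambda_i$ for $u^\pm_{ia}$, leaving $A$.
\end{proof}

A fixed multiple of the identity differs from a binary matrix by a matrix of rank $O(\sqrt n)$; see Bukh \cite{bukh}. The next proof extends this to sparse matrices with large entries, using the nets of an affine plane.

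\begin{lemma}\label{flatten}
Let $\Delta\ge1$ and $1\le B\le\sqrt n$. Let $A$ be an even matrix of size at most $n$ with at most $\Delta$ nonzero entries in each row, all of absolute value at most $B$. Then $A\oplus H^j$ is congruent to an adjacency matrix for some $j=O(\Delta^4B\sqrt n)$.
\end{lemma}
\begin{proof}
Consider the graph of nonzero off-diagonal entries of $A$. Color it greedily with $\Delta^2+1$ colors so that indices at distance one or two get different colors. Split each color class according to whether $A_{vv}>0$. For each resulting class $V$ the block $A_{VV}$ is diagonal. For distinct classes $V,W$ the block $A_{VW}$ has at most one nonzero entry in each column.

Take a prime $p\in(\sqrt n,2\sqrt n\,]$ and identify each class with a subset of $\mathbb F_p^2$. Fix $\lfloor B\rfloor+1$ directions and use only lines in these directions. There are $O(B\sqrt n)$ such lines. Each point lies on $\lfloor B\rfloor+1$ of them, and two points lie on at most one.

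\emph{Off-diagonal blocks.} Suppose that a column of $A_{VW}$ is $ae_v$ with $a\neq0$. Choose $|a|$ lines through $v$, and let $f$ be the sum of their indicator vectors on $V$. Then $f$ equals $|a|$ at $v$ and is binary elsewhere. Hence $ae_v+f$ is binary if $a<0$, and $ae_v+\one_V-f$ is binary if $a>0$. Make this correction in every column, and symmetrically in $A_{WV}$. Grouping the corrections by line and by sign expresses them as $O(B\sqrt n)$ terms $\pm(yz^T+zy^T)$ with $y,z$ binary.

\emph{Diagonal blocks.} If all $A_{vv}\le0$ on $V$, let each $v\in V$ choose $|A_{vv}|$ lines through it. Otherwise let it choose $A_{vv}+1$ lines. Let $y_\gamma$ indicate the points that chose the line $\gamma$. The matrix $Y=\sum_\gamma y_\gamma y_\gamma^T$ is binary off the diagonal, and $Y_{vv}$ is the number of lines chosen by $v$. So $A_{VV}+Y$ in the first case, and $A_{VV}+\one_V\one_V^T-Y$ in the second, is an adjacency matrix.

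There are $O(\Delta^4)$ blocks. Using all the binary vectors in these corrections as the columns of $N$, we obtain the hypothesis of Lemma \ref{border} with $\rho=O(\Delta^4B\sqrt n)$.
\end{proof}

\begin{definition}
For a form $A$, the \emph{pairing} on $G_A$ is $\langle x,y\rangle=x^TA^{-1}y \bmod 1$. If $A$ is even, its \emph{discriminant form} $q_A$ is the group $G_A$ together with the function $x\mapsto x^TA^{-1}x \bmod 2$. We write $|q|$ and $\ell(q)$ for the order and the least number of generators of the group of $q$.
\end{definition}

The discriminant form determines the pairing. Direct sums of even forms give orthogonal sums of discriminant forms, and $q_H$ is trivial. We quote the following facts from Wall \cite{wall} and Nikulin \cite[\S\S1.3, 1.8, 1.10, 1.11, 1.13, 1.16]{nikulin}.

\begin{lemma}[Wall, Nikulin]\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] Every discriminant form is an orthogonal sum of discriminant forms on cyclic groups of prime power order and on groups $(\Z/2^j)^2$.
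\item[(b)] For an even form $A$, the residue of $\sig A$ modulo $8$ depends only on $q=q_A$; call it $\sig q$. If $n_+,n_-\ge0$ satisfy $n_+-n_-\equiv\sig q\pmod 8$ and $n_++n_->\ell(q)$, then some even form with $n_+$ positive and $n_-$ negative eigenvalues has discriminant form $q$.
\item[(c)] Let $A,A'$ be indefinite forms of the same signature and the same size $n\ge\ell(A)+3$. If both are even and $q_A\cong q_{A'}$, then $A\cong A'$. If neither is even and their pairings are isomorphic, then again $A\cong A'$.
\item[(d)] The pairing of any form is isomorphic to the pairing of some even form.
\end{enumerate}
\end{lemma}

The next lemma lets us replace a principal block by any other block with the same discriminant form, even one of a different size.

\begin{lemma}\label{replace}
Let $A=\left[\begin{smallmatrix}K&U\\U^T&D\end{smallmatrix}\right]$ be an even form with $K$ nonsingular, and let $S=D-U^TK^{-1}U$ be the Schur complement. Let $K'$ be an even form with an isomorphism $\varphi:q_K\to q_{K'}$. Let $U'$ be any integer matrix whose columns represent the images under $\varphi$ of the columns of $U$. Then
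\[A'=\begin{bmatrix}K'&U'\\U'^T&S+U'^TK'^{-1}U'\end{bmatrix}\]
is an even form with $q_{A'}\cong q_A$ and $\sig A'=\sig K'+\sig S$.
\end{lemma}
\begin{proof}
Since $\varphi$ is an isomorphism, $U'^TK'^{-1}U'-U^TK^{-1}U$ is an integer matrix with even diagonal. So $A'$ is even. Its Schur complement is the nonsingular matrix $S$, which gives nonsingularity and the signature.

Let $u_1,\dots,u_d$ be the columns of $U$. Map an integer vector $(x,y)$ to $([x],z)\in G_K\times\mathbb Q^d$, where $z=y-U^TK^{-1}x$. The kernel is spanned by the columns of $A$ that pass through $K$. The image is
\[\{(g,z):z_j+\langle[u_j],g\rangle\equiv0 \bmod 1\text{ for all }j\}.\]
The other columns of $A$ map to the elements $([u_j],Se_j)$, and $G_A$ is the quotient of the image by these. Moreover
\[(x,y)^TA^{-1}(x,y)=x^TK^{-1}x+z^TS^{-1}z.\]
Thus $q_A$ is determined by $q_K$, the classes $[u_j]$, and $S$. The map $\varphi$ identifies these data with those of $A'$.
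\end{proof}

Summands of very large order will be broken up by a base-$b$ expansion. This is a symmetric version of the familiar presentation of a cyclic group by repeated doubling, used for instance in \cite{newman}.

\begin{lemma}\label{chain}
Let $b\ge2$ and $h\ge1$ be integers. Let $M$ be an even form of size $r\le10$ with entries of absolute value less than $b^{2h}$. Then $M\oplus H^{2hr}$ is congruent to a form $\left[\begin{smallmatrix}K&U\\U^T&D\end{smallmatrix}\right]$ with the following properties.
\begin{enumerate}
\item[(i)] $K$ is the direct sum of $hr$ copies of $bH$, and $D$ has size at most $3hr$.
\item[(ii)] Each column of $U$ is nonzero on $O(1)$ summands of $K$, and on each summand $O(1)$ columns are nonzero.
\item[(iii)] The Schur complement has $O(1)$ nonzero entries in each row, each of absolute value $O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\frac12z^TMz=z^TFz$ with $F$ integral and upper triangular. Expand $F=\sum_{j=0}^{2h-1}b^jF_j$, where each $F_j$ has integer entries of absolute value less than $b$. Take $r$-tuples of variables $z_0$ and $x_i,y_i,z_i,w_i$ for $1\le i\le h$, and consider
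\[\sum_{i=1}^h\Big(x_i^T(F_{2i-2}z_{i-1}+F_{2i-1}z_i)+w_i^T(z_{i-1}-x_i)+y_i^T(bx_i-z_i)\Big).\]
Apply Lemma \ref{eliminate} to the coordinates of $y_h,w_h,\dots,y_1,w_1$ in this order. This splits off $H^{2hr}$ and substitutes $x_i=b^{i-1}z_0$ and $z_i=b^iz_0$, leaving $z_0^TFz_0$.

Let $K$ be the block on the variables $x_i,y_i$. Its polynomial is $\sum_i bx_i^Ty_i$, and (i) and (ii) can be read from the display. Completing the products shows that the Schur complement has polynomial
\[\sum_{i=1}^h\Big(w_i^Tz_{i-1}+\frac1b\,z_i^T(F_{2i-2}z_{i-1}+F_{2i-1}z_i-w_i)\Big),\]
which gives (iii).
\end{proof}

Our last lemma balances the entries of an indefinite form. With an unspecified constant in place of $2k^4$ it follows from the nondivergence theorem of Dani and Margulis \cite{dm}, but we need polynomial dependence on $k$. The proof uses the stability of lattices in the sense of Stuhler and Grayson \cite{grayson}, with the weights $i(k-i)$ of Eskin and Margulis \cite{em}. Shapira and Weiss \cite{sw} treat the analogous question for the diagonal group.

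\begin{lemma}\label{balance}
Every indefinite form $A$ of size $k$ is congruent to one whose entries have absolute value at most $2k^4|\det A|^{1/k}$.
\end{lemma}
\begin{proof}
Put $g=|\det A|^{1/k}$. Write $A=gR^TJR$, where $R$ is real with $|\det R|=1$, and $J=\operatorname{diag}(I_{k_+},-I_{k_-})$ with $k_\pm\ge1$. Let $\mathcal O$ be the orbit of the lattice $R\Z^k$ under the group of real matrices $T$ with $T^TJT=J$. If $v_1,\dots,v_k$ is a basis of a lattice in $\mathcal O$, then $A\cong(g\,v_i^TJv_j)_{i,j}$. So it suffices to find such a basis with Euclidean lengths at most $ek^2/2$.

Let $\Lambda$ be a lattice of covolume $1$. For a subspace $V$ of dimension $i$ spanned by lattice vectors, put
\[f(V)=\log\covol(\Lambda\cap V)+i(k-i)/k,\]
so that $f(0)=f(\R^k)=0$. Only finitely many $V$ have $f(V)$ below any given bound. Let $\Phi(\Lambda)$ be the minimum of $f$ over $0<i<k$. A linear map near the identity changes all values of $f$ by uniformly small amounts, so $\Phi$ is continuous. The sets $\{\Phi\ge c\}$ are compact by Mahler's criterion. Hence $\Phi$ attains a maximum on the closure of $\mathcal O$, say at $\Lambda$. We claim that this maximum is positive.

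Suppose that $\Phi(\Lambda)\le0$, and let $\mathcal F$ be the set of proper nonzero subspaces attaining the minimum. The logarithm of the covolume is submodular \cite{grayson}, and $i(k-i)$ is strictly concave. If neither of $V,W\in\mathcal F$ contained the other, we would therefore have
\[2\Phi(\Lambda)\le f(V\cap W)+f(V+W)<f(V)+f(W)=2\Phi(\Lambda).\]
So $\mathcal F$ is a chain.

Let $\mathfrak p$ be the space of symmetric matrices $X$ with $JXJ=-X$. For such $X$, the matrix $e^{\tau X}$ preserves $J$. Let $P_V$ be the orthogonal projection onto $V$, and let the columns of $E$ be an orthonormal basis of $V$. Applying $e^{\tau X}$ to $\Lambda$ changes $f(V)$ by
\begin{equation}\label{variation}
\tfrac12\log\det(E^Te^{2\tau X}E)=\tau\tr(P_VX)+\tau^2\|(I-P_V)XP_V\|_F^2+o(\tau^2).
\end{equation}
Consider $X_0=\sum_{W\in\mathcal F}(P_W-P_{JW})\in\mathfrak p$. Since $\mathcal F$ is a chain, for $V,W\in\mathcal F$ we have
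\[\tr(P_VP_W)=\min(\dim V,\dim W)\ge\tr(P_VP_{JW}),\]
with strict inequality if $W=V\ne JV$. Thus, when $JV\ne V$, the linear term of (\ref{variation}) is positive for all $X$ near $X_0$.

When $JV=V$, the linear term vanishes for all $X\in\mathfrak p$, and the quadratic term is positive unless $XV\subset V$. In this case $V$ contains an eigenvector of $J$, and elements of $\mathfrak p$ can send such a vector to any vector in the other eigenspace. If all of $\mathfrak p$ preserved $V$, then $V$ would contain both eigenspaces. So the $X$ with $XV\subset V$ form a proper subspace of $\mathfrak p$.

Choose $X$ near $X_0$ outside these finitely many subspaces. For small $\tau>0$, every $f(V)$ with $V\in\mathcal F$ increases, while $f$ stays above $\Phi(\Lambda)$ on all other proper nonzero subspaces. This contradicts maximality and proves the claim.

By continuity, some $\Lambda\in\mathcal O$ has $\Phi(\Lambda)>0$. A primitive vector $v$ of the dual lattice $\Lambda^*$ then has $|v|=\covol(\Lambda\cap v^\perp)>1/e$. Banaszczyk's theorem \cite{banaszczyk} states that the successive minima satisfy $\lambda_k(\Lambda)\lambda_1(\Lambda^*)\le k$, so $\lambda_k(\Lambda)\le ek$. Finally, every lattice of rank $k\ge2$ has a basis with lengths at most $\frac k2\lambda_k$ \cite[Chapter V, Lemma 8]{cassels}.
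\end{proof}

\section{Construction}
We pass from $A$ to a form $A_1$ made of pieces of moderate determinant, then to a sparse form $A_2$ with small entries, and then to an adjacency matrix. The discriminant form is the same at every stage.

Let $n$ exceed a sufficiently large absolute constant, let $0<\epsilon\le1/\log n$, and let $A$ be an even form of size $n$ with
\begin{equation}\label{hyp}
|\det A|\le(\epsilon^{64}n)^{n/2},\qquad|\sig A|\le(1-\epsilon)n,\qquad\ell(A)\le(1-\epsilon)n.
\end{equation}
Set
\[t=\epsilon^{32}\sqrt n,\qquad L=\lceil100/\epsilon\rceil,\qquad b=n^L,\qquad k=L^3,\qquad m=\lfloor(1-\epsilon/2)n/k\rfloor.\]
Since $1\le|\det A|\le t^n$, we have $t\ge1$ and $\epsilon n\ge\epsilon^{-63}$. As $\epsilon$ is small, it follows that
\begin{equation}\label{params}
n^\epsilon\le e,\qquad 2t\le\sqrt n,\qquad k=O(\epsilon^{-3}),\qquad mk\ge(1-0.6\epsilon)n.
\end{equation}

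\begin{lemma}\label{stepone}
There is an even form $A_1=\left[\begin{smallmatrix}K&U\\U^T&D\end{smallmatrix}\right]$ with $q_{A_1}\cong q_A$ such that
\begin{enumerate}
\item[(a)] $K$ is a direct sum of at most $(1-0.9\epsilon)n/2$ even forms, called \emph{pieces}, each with $\ell\le2$ and $|\det|\le n^{L^2}$;
\item[(b)] $|\det K|\le(2t)^n$, and $D$ has size at most $\epsilon n/100$;
\item[(c)] properties (ii) and (iii) of Lemma \ref{chain} hold, with the pieces as the summands.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma \ref{facts}(a) and pair up the cyclic summands. Each primary part of $q_A$ becomes an orthogonal sum of at most $\lceil\ell(A)/2\rceil$ summands with at most two generators each. Adding together summands that belong to different primes gives such a decomposition of $q_A$ itself.

Call a summand $q$ \emph{large} if $|q|>n^{L^2}$. Since $|q_A|\le n^{n/2}$, at most $n/(2L^2)$ summands are large. Realize each of the other summands by any even form, and make that form a piece on which $U$ vanishes.

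Let $q$ be large. By Lemma \ref{facts}(b), with $n_-=1$ and a suitable $n_+\in\{2,\dots,9\}$, it is the discriminant form of an indefinite even form $M$ of size $r\le10$. By Lemma \ref{balance} we may assume that the entries of $M$ are at most $2\cdot10^4|q|^{1/r}$ in absolute value. Let $h$ be least such that $b^{2h}$ exceeds this bound, and apply Lemma \ref{chain}. We get $hr$ pieces $bH$, each with $|\det|=b^2\le n^{L^2}$. The product of their absolute determinants is
\[b^{2hr}\le(2\cdot10^4\,b^2)^r|q|\le b^{21}|q|.\]

Let $A_1$ be the direct sum of the forms obtained from all the summands. Then (c) holds, and
\[|\det K|\le t^n\,b^{21n/(2L^2)}\le t^n\,n^{0.105\epsilon n}\le(2t)^n.\]
Suppose that the large summands produce $s$ pieces in all. Then $b^{2s}\le|\det K|\le n^{n/2}$, so $s\le n/(4L)\le\epsilon n/400$. The size of $D$ is at most $3s$, and the number of pieces is at most $\lceil\ell(A)/2\rceil+s$. This gives (a) and (b).
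\end{proof}

\begin{lemma}\label{steptwo}
There is an even form $A_2$ of size at most $(1-\epsilon/4)n$ with $q_{A_2}\cong q_A$ and $\sig A_2=\sig A$. It has $O(k)$ nonzero entries in each row, each of absolute value $O(k^6t)$.
\end{lemma}
\begin{proof}
Sort the pieces of $A_1$ by decreasing $|\det|$ and deal them cyclically into $m$ batches. Let $q_i$ be the discriminant form of the $i$th batch. By Lemma \ref{stepone}(a) and (\ref{params}),
\[\ell(q_i)\le\frac{(1-0.9\epsilon)n}{m}+2\le(1-0.3\epsilon)k+2<k.\]
A piece dealt after the first round has $|\det|$ at most the geometric mean of the $m$ absolute determinants in the previous round. Hence $|q_i|\le n^{L^2}|\det K|^{1/m}$. Since $n/(mk)\le1+\epsilon$, we get
\begin{equation}\label{batch}
|q_i|^{1/k}\le n^{1/L}(2t)^{1+\epsilon}\le n^{0.51\epsilon}\cdot2t\le4t.
\end{equation}

Next we choose signatures. Let $S$ be the Schur complement of $K$ in $A_1$, and put $\sigma=\sig A-\sig S$. Lemma \ref{facts}(b) gives
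\[\sigma\equiv\sig A_1-\sig S=\sig K\equiv\sum_i\sig q_i\pmod 8.\]
Also $|\sigma|\le(1-0.99\epsilon)n\le m(k-9)$. The integers $\sigma_i\equiv\sig q_i\pmod 8$ with $|\sigma_i|\le k-2$ form a progression of step $8$ that starts at or below $-(k-9)$ and ends at or above $k-9$. We can therefore choose such $\sigma_i$ with $\sum_i\sigma_i=\sigma$.

By Lemma \ref{facts}(b) there is an even form $K_i$ with discriminant form $q_i$ and signature $\sigma_i$, of size $k$ or $k+1$ according to the parity of $\sigma_i$. It is indefinite. By Lemma \ref{balance} and (\ref{batch}), we may take its entries to be $O(k^4t)$.

Apply Lemma \ref{replace} to $A_1$ with $K'=K_1\oplus\cdots\oplus K_m$, identifying the discriminant forms batch by batch. Each class in $G_{K_i}$ has a representative $K_i\theta$ with all coordinates of $\theta$ in $[0,1)$, and the zero class is then represented by $0$. Use these representatives in the columns of $U'$, and call the result $A_2$. It has the required discriminant form and signature, and its size is at most
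\[m(k+1)+\epsilon n/100\le(1-\epsilon/4)n.\]

By Lemma \ref{stepone}(c), each column of $U'$ is nonzero on $O(1)$ blocks $K_i$. A batch has fewer than $k$ pieces, so on each block $O(k)$ columns are nonzero. The entries of $U'$ are $O(k^5t)$. The matrix $U'^TK'^{-1}U'$ thus has $O(k)$ nonzero entries in each row. Each is a sum of $O(1)$ terms $\theta^TK_i\theta'$ and so is $O(k^6t)$. Together with the bounds on $S$, this proves the lemma.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and $0<\epsilon\le1/\log n$, every even form of size $n$ satisfying (\ref{hyp}) is congruent over $\Z$ to the adjacency matrix of a simple graph.
\end{theorem}
\begin{proof}
Apply Lemma \ref{flatten} to $A_2$ with $\Delta=O(k)$ and $B=O(k^6t)=O(\epsilon^{14}\sqrt n)$. We find that $A_2\oplus H^j$ is congruent to an adjacency matrix for some
\[j=O(k^{10}t\sqrt n)=O(\epsilon^2n).\]
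The corresponding graph has at most $n$ vertices. Its signature is $\sig A$, so its number of vertices has the same parity as $n$. Add disjoint edges until there are exactly $n$ vertices. The resulting adjacency matrix has the size, signature and discriminant form of $A$. By (\ref{hyp}), $A$ is indefinite and $\ell(A)\le n-3$. Lemma \ref{facts}(c) now shows that the two matrices are congruent.
\end{proof}

We turn to the consequences. For large $n$ and $n-8\le n'\le n$, the bounds (\ref{range}) imply the bounds (\ref{hyp}) with $n'$ in place of $n$ and $\epsilon=1/\log n'$. This remains true if the signature changes by at most $8$.

\begin{corollary}\label{allforms}
For large $n$, every form of size $n$ satisfying (\ref{range}) is congruent to a binary matrix.
\end{corollary}
\begin{proof}
Theorem \ref{main} covers even forms, so suppose that $A$ is not even. By Lemma \ref{facts}(d), its pairing comes from a discriminant form $q$. Choose $j\in\{1,\dots,8\}$ with $\sig A-j\equiv\sig q\pmod8$. By Lemma \ref{facts}(b) and Theorem \ref{main}, some adjacency matrix $X$ of size $n-j$ has signature $\sig A-j$ and discriminant form $q$. Then $A\cong X\oplus I_j$ by Lemma \ref{facts}(c).
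\end{proof}

\begin{corollary}\label{groups}
Let $n$ be large, and let $G$ be an abelian group with $|G|\le(n/\log^{65}n)^{n/2}$ and $\ell(G)\le n-2n/\log n$. Then $G$ is the cokernel of a symmetric $n\times n$ binary matrix. It is the cokernel of an $n\times n$ adjacency matrix if and only if $n\equiv\dim_{\mathbb F_2}(G/2G)\pmod2$.

Consequently, as $|G|\to\infty$, the least size of a square binary matrix with cokernel $G$ and the least size of an adjacency matrix with cokernel $G$ are both
\[(1+o(1))\max\Big\{\ell(G),\ \frac{2\log|G|}{\log\log|G|}\Big\}.\]
\end{corollary}
\begin{proof}
An even form is alternating modulo $2$, so its rank modulo $2$ is even. This proves that the parity condition is necessary.

The group $\Z/d$ is the cokernel of the even form $[\,d\,]$ if $d$ is even, and of $\left[\begin{smallmatrix}2&1\\1&2c\end{smallmatrix}\right]$ with $4c-1=\pm d$ if $d$ is odd. So $G=G_M$ for some even form $M$. Let $n'\in\{n-1,n\}$ have the parity of $\dim(G/2G)$, which is also the parity of $\sig M$. By Lemma \ref{facts}(b), some even form of size $n'$ with signature in $[-4,4]$ has discriminant form $q_M$. Apply Theorem \ref{main} to it. If $n'=n-1$, append a diagonal entry $1$.

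For the last claim, let $\mu$ be the displayed maximum. The necessary conditions $\ell(G)\le n$ and $|G|\le n^{n/2}$ give the lower bound. Conversely, $\log|G|\le(\frac12+o(1))\mu\log\mu$. So for fixed $\delta>0$ and large $|G|$, the first part applies to every $n\ge(1+\delta)\mu$.
\end{proof}

\begin{corollary}\label{dets}
Let $n$ be large, and let $d$ be an integer with $|d|\le(n/\log^{65}n)^{n/2}$. Then $d$ is the determinant of a graph on $n$ vertices if and only if either $n$ is odd and $d$ is even, or $n$ is even and $(-1)^{n/2}d\equiv0$ or $1\pmod4$.
\end{corollary}
\begin{proof}
The corank of an adjacency matrix modulo $2$ has the parity of $n$. So $d$ is even when $n$ is odd, and $d$ is odd or divisible by $4$ when $n$ is even. If $d$ is odd, the matrix splits over the $2$-adic integers into even $2\times2$ blocks with odd off-diagonal entries. Each has determinant $-1$ modulo $4$, which proves necessity.

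For sufficiency, the empty graph gives $d=0$. Otherwise apply Theorem \ref{main} to $[\,\pm d\,]\oplus H^{(n-1)/2}$ with the appropriate sign when $n$ is odd. When $n$ is even, apply it to $\left[\begin{smallmatrix}2&a\\a&2c\end{smallmatrix}\right]\oplus H^{n/2-1}$, where $a\in\{0,1\}$ and $a^2-4c=(-1)^{n/2}d$.
\end{proof}

Finally, some gap between $\ell(A)$ and $n$ is unavoidable. The following standard argument with entrywise products (compare \cite{bukh}) shows that even for elementary abelian $2$-groups the gap must be at least of order $\sqrt n$.

\begin{lemma}
Suppose that the cokernel $G$ of an $n\times n$ binary matrix is finite and has no element of order $4$. Then $\rho=n-\dim(G/2G)$ satisfies $\binom{\rho+1}{2}\ge n$.
\end{lemma}
\begin{proof}
Choose $\rho$ columns $u_i$ that span the others modulo $2$. Any column is the reduction modulo $2$ of some sum $\sum_{i\in I}u_i$. Being binary, it is congruent modulo $4$ to
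\[\sum_{i\in I}u_i-2\sum_{i,j\in I,\ i<j}u_i\circ u_j,\]
where $\circ$ is the entrywise product. So the column span modulo $4$ lies in an abelian group with $\binom{\rho+1}2$ generators. But this span needs $n$ generators, because no invariant factor is divisible by $4$.
\end{proof}

\end{document}
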